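# Convex real projective orbifolds with radial or totally geodesic ends: a short proof of openness and closedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a strongly tame orbifold whose ends are horospherical, radial of generalized lens type, or totally geodesic of lens type. We give a short proof of Choi's theorem that its properly convex structures form an open set and are parametrized by a union of components of a character space. Openness comes from taking minima of geometric means of linear forms. Closedness comes from Cramer's rule, the Perron–Frobenius theorem and mod 2 homology. We need no classification of ends, no structure theory of divisible convex sets, and no hypothesis on essential annuli.

## 1. Introduction

### 1.1. History and motivations

For a closed manifold, the holonomies of properly convex structures form an open set, by Koszul [K]. The set is also closed when the fundamental group has trivial virtual center. This is due to Choi and Goldman [CG] for surfaces and to Benoist [B] in general.

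Choi [C1, Theorem 1.5] extended both statements to orbifolds with radial or totally geodesic ends, and later developed the theory in the monograph [C3]. The proof in [C1] uses a classification of ends [C2], Benoist's theory of divisible convex sets, and a patching of Hessian metrics.

Cooper, Long and Tillmann [CLT] and Cooper and Tillmann [CT1, CT2, CT3] gave shorter treatments for closed manifolds and for generalized cusps, whose groups are virtually abelian. The extension theorem of [CLT] allows other end groups, but takes a convex deformation of the ends as input. Here we treat all of Choi's ends, including cusps that open into lenses.

### 1.2. Some definitions

Let $n\ge2$. Let $\mathcal O$ be *strongly tame* and noncompact, that is, the interior of a compact connected $n$-orbifold with nonempty boundary. Put $\Gamma=\pi_1(\mathcal O)$. A *p-end* $e$ is a component of the preimage in $\tilde{\mathcal O}$ of an end collar, up to shrinking the collar. Its stabilizer is $P_e$. Condition **(IE)** says that every $P_e$ has infinite index in $\Gamma$.

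A *lens* is a properly convex domain $L$ whose manifold boundary consists of two smooth open discs containing no segments. In a *generalized lens*, only one disc need be smooth and free of segments. There are three models of an end, each with a group $P$.

- **(Hor)** $P$ is conjugate to a discrete subgroup of $\mathrm{PO}(1,n)$ acting cocompactly on a horosphere with vertex $v$. The end is the cusp. We write $H$ for the tangent hyperplane at $v$.
- **(Tot)** $P$ acts properly and cocompactly on a lens $L$, and preserves a hyperplane $H$ with $\Delta=L\cap H=L^o\cap H\neq\emptyset$. The end is one side of $\Delta$, its *ideal boundary*.
- **(Rad)** $P$ preserves a generalized lens $L$ and a point $v\notin\bar L$. It acts properly and cocompactly on the set $\Delta$ of rays from $v$ through $L^o$. Each such ray meets each disc once, the smooth one first. The end is the vertex end of the cone $v*L$.

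Each end of $\mathcal O$ has a type. Type $\mathcal R$ permits (Rad) and (Hor), and type $\mathcal T$ permits (Tot) and (Hor). A projective structure has *admissible ends* if it is isomorphic near each end to a permitted model. These are the generalized admissible ends of [C1]. In case (Rad), Choi also asks that $\tilde{\mathcal O}$ contain the whole open cone. For convex structures this is automatic, by Lemma 3.5.

Let $\mathrm{Hom}_{ce}$ consist of the representations $\Gamma\to\mathrm{PGL}(n+1,\mathbb R)$ that map each $P_e$ isomorphically onto the group of a permitted model. Let $\mathrm{rep}_{ce}$ be its quotient by conjugation. Let $\mathrm{Def}^s_{ce}$ be the space of marked structures with admissible ends and stable irreducible holonomy, and let $\mathrm{CDef}_{ce}$ be the subset of properly convex ones.

Two conventions must be made explicit. In both we follow the proofs of [C1] rather than the wording of its definitions.

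**Markings.** As in [CT1], two structures are identified if they differ by a diffeomorphism homotopic to the identity, meaning one with a lift that commutes with $\Gamma$. The definition in [C1] says "isotopic", but the injectivity argument there shows only that the developing images agree. The choice affects only the injectivity of the holonomy map. Injectivity on isotopy classes needs the additional topological statement that such diffeomorphisms are isotopic to the identity, which we do not claim.

**Topology.** Fix $r\ge2$. We write $\mu_i\to\mu$ if suitable developing maps converge in $C^r$ on compact sets, and each p-end has a fixed collar $N$ on which one of the following holds for each large $i$.

- **(a)** Both $\mu$ and $\mu_i$ are radial (possibly horospherical), with the same radial foliation of $N$.
- **(b)** Both are totally geodesic, and the convergence holds up to the ideal boundary.
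- **(c)** $\mu$ is horospherical, $\mu_i$ is totally geodesic, and $\mathrm{dev}_i$ embeds $N$ in a $P_e$-invariant properly convex open set on one side of the hyperplane.

We use the finest topology in which these sequences converge. Conditions (a) and (b) are used in the proof of local injectivity in [C1, Chapter 3], and (c) is how cusps are perturbed there.

Some control at the ends is necessary for openness. Graft a Hopf annulus onto the geodesic ideal boundary of a hyperbolic surface. The result has admissible ends and the same holonomy, and it is not convex. Yet isotopies push the annulus off every compact set.

### 1.3. The homeomorphism theorem

**Theorem 1.1.** *Suppose that $\mathcal O$ satisfies* (IE).

1. *$\mathrm{CDef}_{ce}$ is open in $\mathrm{Def}^s_{ce}$.*
2. *Suppose also that no finite-index subgroup of $\Gamma$ has an infinite nilpotent normal subgroup. Then $\mathrm{hol}$ maps $\mathrm{CDef}_{ce}$ homeomorphically onto an open and closed subset of $\mathrm{rep}_{ce}$, hence onto a union of components. This part also holds for the plain compact-open $C^r$ topology.*

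Choi's spaces carry a further subscript $u$, a uniqueness condition on the holonomy of the ends. Restricting to the characters that satisfy it gives [C1, Theorem 1.5]. His hypothesis (NA) and his algebraic restriction on the end groups are not needed. We do not treat his companion theorem on strict convexity and relative hyperbolicity.

### 1.4. Outline

Section 3 reduces the lens conditions to an inequality between norms, a variant of Choi's uniform middle eigenvalue condition [C2]. We use it through degenerate limits of group elements, in the manner of Vey [V].

Section 4 proves openness. Using a convex function on the cone over the orbifold is Koszul's idea, and a piecewise linear version for closed manifolds appears in [CT1]. We glue by taking minima, as one glues subharmonic functions by taking maxima, and finish with an argument of Tietze–Nakajima type. Only finitely many $C^0$ inequalities then have to survive a deformation. The opening of a cusp into a diagonal group is familiar from [CLT, BDL].

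Section 5 proves closedness. The plan of conjugating to avoid degeneration is from [CT2]. Lemma 5.1 replaces its box estimate and spherical centers by Auerbach's device of maximizing a determinant. Enlarging the group and counting dimensions, as in Lemma 5.2, follows [B, CT3]. Applying openness to the limit orbifold is from [C1].

## 2. Preliminary

Put $V=\mathbb R^{n+1}$, with unit sphere $S^n$. A *proper cone* is a nonempty open convex cone $C$ whose closure contains no line. Its dual $C^*$ consists of the forms positive on $\bar C-\{0\}$. We write $x\le y$ if $y-x\in\bar C$.

We lift a properly convex open set $\Omega$ to $S^n$, write $C$ for its cone, and lift its automorphisms to the elements of $\mathrm{SL}_\pm(V)$ preserving $C$. Discrete groups of automorphisms act properly on $\Omega$. A group *divides* $\Omega$, or $C$, if it acts properly and cocompactly on $\Omega$. The letter $c$ denotes various positive constants.

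We use Selberg's lemma and the following standard facts.

**(F1)** If $K\subset C$ is compact and $\xi\in C^*$, then $\xi(gx)\ge c\|g\|$ for all $x\in K$ and all linear $g$ with $gC\subset C$. Indeed $-gx\le gz\le gx$ for all $z$ in a fixed small ball. Hence a discrete subgroup of $\mathrm{GL}(V)$ preserving $C$ acts properly on $C$.

**(F2)** (Perron–Frobenius, [BP, Chapter 1].) If $A\bar C\subset\bar C$, then the spectral radius $r(A)$ is an eigenvalue with an eigenvector in $\bar C$. If $A(\bar C-\{0\})\subset C$, it is a simple eigenvalue, with an eigenvector in $C$ and an eigenform in $C^*$.

**(F3)** Let $Q$ be the fundamental group of a closed aspherical $d$-manifold. If a group $G\supset Q$ acts properly on a contractible manifold of dimension at most $d$ without boundary, then $Q$ acts cocompactly and $[G:Q]<\infty$. Also, a homotopy equivalence between closed manifolds is onto. Both follow from top-dimensional mod 2 homology.

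**(F4)** An equivariant local diffeomorphism from a manifold with a cocompact action to a connected manifold with a proper action is a covering. To see this, pull back an invariant metric. In particular, a nonempty invariant cocompact open subset of the target is the whole target.

**(F5)** ([GM, Lemma 1.1].) If a finitely generated group has no nontrivial nilpotent normal subgroup, then its discrete faithful representations into $\mathrm{GL}(V)$ form a closed set.

Theorem 1.1 is trivial if $\mathrm{CDef}_{ce}$ is empty. So we assume throughout that $\mathcal O$ satisfies (IE) and has a properly convex structure with admissible ends. Then $\Gamma$ is virtually torsion-free, and $\tilde{\mathcal O}$ and the cross-sections of its p-ends are contractible.

## 3. Properties of ends

### 3.1. Dominant hyperplanes

Suppose that $P\subset\mathrm{SL}_\pm(V)$ preserves $H=\ker\alpha$, and write $\alpha\circ g=\lambda(g)\alpha$.

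**Definition 3.1.** The hyperplane $H$ is *dominant* if $P$ divides a proper cone $D\subset H$ and
$$\|g|_H\|\ge c\|g\|,\qquad \lambda(g)/\|g\|\to0\quad\text{as } g\to\infty \text{ in } P.$$

**Lemma 3.2.** *In model* (Tot), *$H$ is dominant. In model* (Rad), *$v^\perp\subset V^*$ is dominant for the dual action.*

*Proof.* Let $\hat L$ be the cone over $L^o$. In case (Rad), write $gv=\lambda(g)v$. The closure of $\hat L$ misses $\pm v$, so its image $D$ in $V/v$ is a proper cone, and (F1) gives $\|g|_{V/v}\|\ge c\|g\|$. The group $P$ divides $D$, and so also $D^*$ by (F3).

Let $h(y)$ be the length, in units of $v$, of the interval of $\hat L$ over $y\in D$. Then $h$ is positive, concave and homogeneous, and $h(gy)=|\lambda(g)|h(y)$. One endpoint of the interval moves on a disc without segments, so $h$ is constant on no segment.

In case (Tot), the same statements hold with $(V^*,\hat L^*,\alpha)$ in place of $(V,\hat L,v)$. Only the last needs proof. A tangent hyperplane of a boundary disc $A$ meets $\bar L$ in a single point, so its restriction to $H$ lies in $\Delta^*$. This equivariant map $A\to\Delta^*$ is onto by (F3). Thus one endpoint of each interval is a form tangent to $A$. If these forms filled a nonradial segment, they would all vanish at one point of $A$, contradicting smoothness.

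It remains to show, in the notation of (Rad), that $\bar g=g|_{V/v}/|\lambda(g)|$ tends to infinity in norm. The maps $\bar g$ preserve $h$, and hence the closure $J$ of $\{h\ge1\}$, which misses $0$. If infinitely many of them were bounded, an orbit would accumulate at a point $z\in J$. By properness, $z\in\partial D$.

Fix $x\in D$, and rescale $z$ so that $h(z+\epsilon x)\downarrow1$ as $\epsilon\downarrow0$. By cocompactness, there are $\epsilon_k\to0$ and $g_k$ with $\bar g_k(z+\epsilon_kx)\to x'\in D$ and $h(x')=1$. Along a subsequence, $\bar g_kz\to z'\in J\cap\partial D$ with $z'\le x'$. On the segment $(z',x']$ we have $h\ge1$ by convexity of $J$, and $h\le1$ by monotonicity of $h$. This is a contradiction. ∎

**Lemma 3.3.** *Let $H$ be dominant, and let $u$ span an extreme ray of $\bar D$. Then some limit $T=\lim g_k/\|g_k\|$, with $g_k\in P$, satisfies $T(V)\subset H$ and $T(H)=\mathbb Ru$.*

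*Proof.* By cocompactness, choose $y_k\to y\in D$ and $g_k\to\infty$ with $[g_ky_k]\to[u]$, and pass to a limit $T$. Dominance gives $\alpha\circ T=0$. Together with (F1), it shows that $Ty$ is a nonzero multiple of $u$. Since $T\bar D\subset\bar D$, with $y$ interior and $u$ extreme, we get $T(H)=\mathbb Ru$. ∎

**Corollary 3.4.** *The vertex $v_e(\rho)$ of an $\mathcal R$-end and the hyperplane $H_e(\rho)$ of a $\mathcal T$-end are well-defined continuous functions of $\rho\in\mathrm{Hom}_{ce}$.*

*Proof.* By duality we consider only hyperplanes. We claim that $H$ is the only invariant hyperplane with
$$|\lambda(g)|\le r(g|_H)\quad\text{for all } g\in P.$$
This condition is closed in $(\rho,H)$, so continuity will follow from compactness.

In case (Hor), all eigenvalues have modulus one and there is no other invariant hyperplane. A dominant hyperplane satisfies the inequality, as one sees by taking powers of $g$.

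Let $H'=\ker\alpha'$ be another invariant hyperplane, with character $\lambda'$. Choose an extreme $u$ with $\alpha'(u)\ne0$, and take $T$ from Lemma 3.3. Then $\alpha'\circ T=b\alpha'$, where $b=\lim\lambda'(g_k)/\|g_k\|\neq0$. The other $n$ eigenvalues of $T$ vanish. So $|\lambda'(g_k)|>r(g_k|_{H'})$ for large $k$. ∎

### 3.2. End neighborhoods in an invariant domain

**Lemma 3.5.** *Let $P$ be the group of a model, and let $\Omega$ be a $P$-invariant properly convex open set. Assume $v\in\bar\Omega$ in case* (Rad), *and $H\cap\Omega=\emptyset$ in case* (Tot). *In case* (Hor) *both conditions are automatic.*

*Then $\Omega$ contains a closed invariant collar $N\cong\partial N\times[0,\infty)$ of a model end of the same kind, with $\partial N/P$ compact. In case* (Rad), *$\Omega$ is itself the interior of the cone of that model. The same $N$ serves for every larger $\Omega'$ satisfying the hypotheses.*

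*Proof.* (Hor) For a nontrivial translation $g\in P$, the maps $g^{2k}/k^2$ tend to a nonzero multiple of $x\mapsto\alpha(x)v$. So $\alpha$ cannot change sign on $C$, and $v\in\bar\Omega$. In the affine chart complementary to $H$, the horospheres are the paraboloids $t=|y|^2+\mathrm{const}$. There $\Omega$ is the epigraph of a convex function $\psi(y)$, whose domain is invariant under a lattice and so is $\mathbb R^{n-1}$. The function $\psi(y)-|y|^2$ is periodic, hence bounded. So $\Omega$ contains a horoball.

(Tot) Take $\alpha>0$ on $C$. The limits in Lemma 3.3 map $C$ into $\bar C\cap H$, so this set spans $H$. Rename its relative interior $D$, with projectivization $\Delta$. By (F3), $P$ divides $D$. We must put a lens around $\Delta$.

Fix $\xi\in C^*$ and $y\in D$. By (F1) and dominance, $\xi(gy)\ge c\|g\|$. Hence $\xi'(gy')>0$ for all $g\in P$ and all $\xi',y'$ near $\xi,y$. So $C$ and the orbit of a small ball around $y$ generate a proper invariant cone $\Theta$. By (F4), $\Theta\cap H=D$.

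The group acts affinely on $\Theta^\pm=\Theta\cap\{\alpha=\pm1\}$ by $g\cdot x=gx/\lambda(g)$. Choose a basis $\xi_0,\dots,\xi_n$ of $V^*$ in $\Theta^*$. By (F1) and dominance, $\xi_j(g\cdot x)\to\infty$ locally uniformly as $g\to\infty$. Let $\chi$ be smooth and zero on $[0,\infty)$, with $\chi''>0$ elsewhere. Put
$$\Phi(x)=\sum_{m\ge1}\epsilon_m\sum_{g,j}\chi\big(\xi_j(g\cdot x)-m\big).$$
The inner sums are locally finite, and we choose $\epsilon_m>0$ so that the series converges in $C^\infty_{loc}$.

The function $\Phi$ is positive and invariant, and has positive definite Hessian. It decreases to $0$ in each direction of $D$, so it extends continuously by $0$ to $\Delta$. For small $\delta$, the convex sets $L^\pm=\{\Phi\le\delta\}\cap\Theta^\pm$ miss the boundary of a given cocompact tubular neighborhood of $\Delta$, and so lie inside it.

By dominance, orbits of compact subsets of $\Theta$ accumulate projectively only in $H$. So $L^\pm$ is closed in its affine space. Its recession cone is $\bar D$, and its boundary is therefore an entire smooth graph, of positive curvature. A segment from $L^+$ to $L^-$ crosses $H$ in $\Delta$. Thus $L^+\cup\Delta\cup L^-$ is convex, and is the required lens. Take for $N$ a thin collar of $\Delta$ on the side of $\Omega$.

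(Rad) Take $v\in\bar C$, and apply the previous case to $C^*$ and $v^\perp$. We find that the image $D$ of $C$ in $V/v$ is a proper cone divided by $P$. We also obtain $\Theta\supset C^*$ with $\Theta\cap v^\perp=D^*$, and $L^-\subset\Theta\cap\{\xi(v)=-1\}$. For $x\in V$ over $D$, put
$$\varphi(x)=\min_{\xi\in L^-}\xi(x).$$
Then $\varphi(x+sv)=\varphi(x)-s$. The set $\{\varphi=0\}$ is the hypersurface dual to $\partial L^-$. It is therefore a smooth invariant graph over $D$, projectively free of segments.

The cone $\Theta^*\subset C$ projects onto $D$, and $\varphi>0$ on it. Hence $N=\{\varphi\le0\}$ lies in $\Theta^*+\mathbb R_+v\subset C$. The part of $\bar C$ over $D$ with $\varphi\ge0$ is a generalized lens whose cone has interior $\Omega$. Its closure misses $v$, since any $\xi\in L^-$ separates them.

Finally, by (F4), enlarging $\Omega$ does not change $D$ in either lens case. This gives the last assertion. ∎

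Dualizing $L^+$ as well gives a true lens in case (Rad), possibly not contained in $\Omega$. So $\mathrm{Hom}_{ce}$ is the same whether it is defined with lenses or with generalized lenses.

Let $\pi:N\to\partial N$ be the collar projection, taken along the radial leaves when there are any. Fix a compact $B_0\subset\partial N$ with $PB_0=\partial N$, and put $F=\pi^{-1}(B_0)$. Outside a compact subset of $\Omega$, the points of $F$ have the form
$$[x+sv]\ \ (x\in B_0,\ s\ge0)\qquad\text{or}\qquad[y+sz]\ \ (0<s\le1).\tag{1}$$
The second form is for (Tot), with $y$ in a compact subset of $D$ and $z\in C$ fixed. It follows that each $p\in P$ has a constant $\kappa_p$ with
$$px\le\kappa_p\,x\quad\text{for all } x\in F.\tag{2}$$

### 3.3. Adapted domains

Let $\rho\in\mathrm{Hom}_{ce}$. An invariant properly convex open set $\Omega$ is *adapted* if $v_e(\rho)\in\bar\Omega$ for all $\mathcal R$-ends and $H_e(\rho)\cap\Omega=\emptyset$ for all $\mathcal T$-ends. The developing image of a properly convex structure with admissible ends is adapted, because an ideal boundary is an open piece of $H$ in the boundary of $\Omega$. We now prove a converse.

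**Lemma 3.6.** *If $e\ne e'$, then $P_e\cap P_{e'}$ has infinite index in $P_e$. In particular, $P_e$ determines $e$ and contains its own centralizer.*

*Proof.* Otherwise, take a torsion-free $Q\subset P_e\cap P_{e'}$ of finite index in $P_e$. Let $W$ be the corresponding cover of the compactification of $\mathcal O$. By (F3), $e$ and $e'$ give two closed boundary components of $W$. Each represents the generator of $H_{n-1}(W;\mathbb Z/2)=\mathbb Z/2$. So $H_n(W,\partial W;\mathbb Z/2)\neq0$, and $W$ is compact, contrary to (IE). ∎

**Proposition 3.7.** *Let $\rho\in\mathrm{Hom}_{ce}$ be discrete and faithful, and let $\Omega$ be adapted. Then $\Omega/\rho(\Gamma)$ is strongly tame with admissible ends. Its p-ends are those given by Lemma 3.5 for the groups $\rho(P_e)$.*

*Proof.* We omit $\rho$ from the notation. Choose the collars $N_e$ equivariantly. Choose a compact $K\subset\Omega$ such that $Z=\Gamma K$ contains every $\partial N_e$.

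*The set $Z\cap N_e$ is $P_e$-cocompact.* Suppose that $\gamma x\in F$ with $x\in K$. By (2), $\gamma^{-1}p\gamma x\le\kappa_px$. By (F1) and discreteness, $\gamma^{-1}p\gamma$ lies in a finite set depending only on $p$. Apply this to generators of $P_e$. All such $\gamma$ then lie in finitely many right cosets of the centralizer of $P_e$, and so of $P_e$. The claim follows.

*Deep subcollars are disjoint.* By the claim, a deep subcollar $N'_e\subset N_e$ misses $Z$. Let $Y_e$ be the component of $\Omega-Z$ containing it. Then $Y_e\subset N_e$, so the frontier of $Y_e$ in $\Omega$ is nonempty and $P_e$-cocompact. Hence $P_e$ has finite index in the stabilizer of $Y_e$. By Lemma 3.6, the $Y_e$ are distinct. Thus the $N'_e$, chosen equivariantly, are disjoint. They form a locally finite family because their boundaries do.

*The complement is cocompact.* Removing the interiors of the $N'_e$ leaves a contractible manifold $W$ with boundary. Let $\Gamma_0\subset\Gamma$ be torsion-free of finite index. The boundary of $W/\Gamma_0$ is compact. Its class in $H_{n-1}(\Gamma_0;\mathbb Z/2)$ is the sum, over the $\Gamma_0$-orbits of p-ends, of the fundamental classes of the groups $P_e\cap\Gamma_0$. This sum vanishes, since it is the boundary of the compactification of $\tilde{\mathcal O}/\Gamma_0$. As in Lemma 3.6, $W/\Gamma_0$ is compact. ∎

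## 4. The openness of the convex structures

### 4.1. A criterion for convexity

A *mean* is a function $w=\prod\ell_k^{b_k}$, where the $\ell_k$ are linear forms, $b_k>0$ and $\sum b_k=1$. Its domain is the cone where all the $\ell_k$ are positive. It is concave and homogeneous, and it tends to $0$ at the boundary of its domain.

Let $M$ be a connected manifold and $\mathrm{dev}:M\to S^n$ a local homeomorphism. A *patch* is a closed set $U\subset M$ with a mean $w$, such that $\mathrm{dev}$ embeds $U$ as a closed subset of the domain of $w$.

**Lemma 4.1.** *Suppose that $M$ has a locally finite cover by patches $(U_j,w_j)$ with the following property:*

**(G)** *each frontier point $x$ of each $U_j$ lies in some $U_k$ with $w_j(\mathrm{dev}\,x)\ge2w_k(\mathrm{dev}\,x)$.*

*Then $\mathrm{dev}$ is injective, and the cone over its image is convex.*

*Proof.* Let $X=M\times\mathbb R_+$ and $d(x,t)=t\,\mathrm{dev}(x)\in V$, and regard the patches as subsets of $X$. A *segment* is a path whose composition with $d$ is affine. Put
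$$w(x)=\min\{w_j(d(x)):x\in U_j\}.$$
By (G), a patch does not realize this minimum near its frontier. So $w$ is locally a minimum of finitely many concave functions. It is therefore continuous, and concave on segments.

*A segment $\sigma:[0,T)\to X$ with $T<\infty$ and $u=w\circ\sigma\ge\delta>0$ extends to $T$.* The concave function $u$ has a positive limit at $T$, and near $T$ its slopes are at most some $A\ge0$. Choose $s$ so close to $T$ that
$$u(s)+A(T-s)<2\inf_{[s,T)}u.$$
Let $U_j$ realize the minimum at $\sigma(s)$, and put $u_j=w_j\circ d\circ\sigma$. Then $u_j\ge u$ near $s$, with equality at $s$, so the left slope of $u_j$ at $s$ is at most $A$. As long as $\sigma$ stays in $U_j$, concavity gives
$$u_j(t)\le u(s)+A(t-s)<2u(t).$$
By (G), $\sigma$ never reaches the frontier of $U_j$ after time $s$. Since $u_j\ge\delta$, the limit of $d\circ\sigma$ lies in the domain of $w_j$, and hence in $d(U_j)$. So $\sigma$ extends.

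Fix $x\in X$. The set of points joined to $x$ by a segment is open. Suppose that such points $y_k$ tend to $y$. By concavity, $w$ has a common positive lower bound on the segments $[x,y_k]$. These converge, on compact intervals, to the maximal lift from $x$ of $[d(x),d(y)]$. By the previous paragraph this lift is complete, and it ends at $\lim y_k=y$. So the set is also closed. Thus any two points of $X$ are joined by a segment, which gives both conclusions. ∎

### 4.2. Perturbing horospherical ends

For the rest of Section 4, let $\mu\in\mathrm{CDef}_{ce}$. We identify $\tilde{\mathcal O}$ with its developing image $\Omega$, and $\Gamma$ with its image under the holonomy $\rho$. Let $\rho_i\to\rho$ in $\mathrm{Hom}_{ce}$. Since $\Gamma$ is finitely presented, the $\rho_i$ have lifts to $\mathrm{SL}_\pm(V)$ converging to that of $\rho$. All statements are for large $i$.

Let $P$ be a horospherical end group of $\mu$, with horoball $N$, vertex $v$ and invariant form $\alpha>0$. If $\rho_i|_P$ is horospherical, let $v_i\to v$ and $\alpha_i\to\alpha$ be its vertex and invariant form, and put $Z_i=\{\alpha_i>0\}$. Otherwise we use the next lemma, and put $Z_i=\{x_1,\dots,x_n>0\}$.

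**Lemma 4.2.** *Suppose that $\rho_i|_P$ is of kind* (Rad) *or* (Tot). *There are linear coordinates $x_0,\dots,x_n$, each tending to $\alpha$ as $i\to\infty$, and weights $a_1,\dots,a_n>0$ with sum $1$, such that:*

- *up to positive factors, $\rho_i(P)$ fixes $x_0$ and permutes $x_1,\dots,x_n$;*
- *the functions $x_0x_1\cdots x_n$ and $f=x_0/\prod_{j\ge1}x_j^{a_j}$ are invariant;*
- *the point $v_i=\{x_1=\dots=x_n=0\}$ tends to $v$;*
- *the vertex is $v_i$ in case* (Rad), *and the hyperplane is $\{x_0=0\}$ in case* (Tot).

*Proof.* Let $\Lambda\cong\mathbb Z^{n-1}$ be the translation subgroup of $P$. In case (Tot), apply Lemma 3.3 to $\rho_i(\Lambda)$ and to a basis $u_1,\dots,u_n$ of the hyperplane made of extreme vectors. The limit $T_j$ commutes with $\rho_i(\Lambda)$, so $u_j$ is an eigenvector, with character $\chi_j$ say. Along the sequence defining $T_j$, the modulus of $\chi_j$ dominates those of $\lambda$ and of the other $\chi_k$. So $\rho_i(\Lambda)$ is diagonalizable with $n+1$ distinct characters, and $P$ permutes the eigenlines.

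By dominance, the homomorphisms $m_j=\log|\chi_j/\lambda|$ satisfy $\max_j m_j\to\infty$ on $\Lambda$. They are therefore the vertices of a simplex around $0$ in $\mathrm{Hom}(\Lambda,\mathbb R)$. So there is a unique relation $\sum a_jm_j=0$ with $\sum a_j=1$, and all $a_j$ are positive. By uniqueness, the permutations preserve the weights. Hence $P$ multiplies $|x_0|/\prod|x_j|^{a_j}$ by a positive character. This character is trivial on $\Lambda$, so it is trivial. Case (Rad) is dual, and gives the same relation.

The only point and hyperplane fixed by $\rho(\Lambda)$ are $v$ and $\ker\alpha$. So $v_i\to v$, and we can scale each $x_j$ so that it tends to $\alpha$. Generators of $P$ then move a chosen point of $N$ within the positive orthant, so all the factors are positive. The product of the coordinates is invariant because the determinants are $\pm1$. ∎

**Lemma 4.3.** *Let $\mathrm{dev}_i$ be $\rho_i$-equivariant and converge to the inclusion in $C^1$ on compact sets. Suppose that it maps each radial leaf of $N$ diffeomorphically onto a segment ending at $v_i$. Then it embeds $N$ as a closed subset of $Z_i$. In the situation of Lemma 4.2, every leaf crosses $\{x_0=0\}$.*

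*Proof.* We have $\mathrm{dev}_i(B_0)\subset Z_i$, so $\mathrm{dev}_i(\partial N)\subset Z_i$. The image of $Z_i$ in the sphere of $V/v_i$ is an open simplex or hemisphere on which $P$ acts properly. By (F4), $\partial N$ maps diffeomorphically onto it. So the image of $N$ is the closed side of a graph in $Z_i$.

For the last assertion, suppose that $x_0(v_i)>0$. Then $f$ is positive and increases strictly along the leaves. Let $p_i\in\mathrm{dev}_i(B_0)$ minimize $f$ on $\mathrm{dev}_i(\partial N)$, and fix $1\ne g\in\Lambda$. The set $\{f\le f(p_i)\}$ is convex, so it contains the midpoint $q_i$ of $p_i$ and $\rho_i(g)p_i$.

But a subsequence of the $q_i$ converges to the midpoint of a chord of the horosphere, which is interior to $N$. Along it, $q_i$ eventually lies in $\mathrm{dev}_i(N^o)$, where $f>f(p_i)$. This contradiction shows that $x_0(v_i)<0$. Since $x_0>0$ on $\mathrm{dev}_i(\partial N)$, every leaf crosses $\{x_0=0\}$. ∎

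### 4.3. The proof of the convexity theorem

**Proposition 4.4.** *Let $\mu_i$ be projective structures with holonomies $\rho_i$, converging to $\mu$ as in* (a)–(c). *Suppose that the leaves in* (a) *end at the vertices of $\rho_i$, and that the ideal boundaries in* (b) *and* (c) *lie in its hyperplanes. Then $\mu_i$ is properly convex with admissible ends.*

*Proof.* We build patches for $\mu$ satisfying (G) with $3$ in place of $2$, and then perturb them.

*Step 1: the means.* Choose disjoint equivariant collars $N_e$ as in Lemma 3.5, so small that (a)–(c) hold on them. Choose a compact $K\subset\Omega$ whose translates cover the closure of their complement, and fix $\xi\in C^*$. For one $e$ in each orbit, put
$$w_e=\begin{cases}\alpha&\text{in case (Hor)},\\ \eta&\text{in case (Rad), for some }\eta\in D^*\subset v^\perp,\\ (\alpha\,\xi^n)^{1/(n+1)}&\text{in case (Tot).}\end{cases}$$
We compare these with
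$$\omega(x)=\mathrm{vol}\big(C\cap(x-C)\big)^{1/(n+1)},$$
an elementary substitute for the Koszul–Vinberg function. It is $\Gamma$-invariant, homogeneous and monotone, and it tends to $0$ at $\partial C$. We claim:

1. $w_e\le c\,\omega$ on $F$;
2. in the two lens cases, $w_e(gx)/w_e(x)\to\infty$ as $g\to\infty$ in $P_e$, uniformly for $x\in F$.

Use the description (1) of $F$. In cases (Hor) and (Rad), $w_e(x+sv)$ is constant in $s$ and $\omega(x+sv)$ is nondecreasing, which gives the first claim. The second claim for (Rad) follows from (F1) in $V/v$ and dominance.

In case (Tot), the set $C\cap(y+sz-C)$ contains $(D\cap(y-D))+(0,s)z$. So $\omega^{n+1}\ge cs$, which gives the first claim. Also $x\ge cy_0$ on $F$ for a fixed $y_0\in D$, so by (F1),
$$\big(w_e(gx)/w_e(x)\big)^{n+1}\ \ge\ c\,\lambda(g)\,\|g|_H\|^n\ =\ c\,\|g|_H\|^n\big/\,|\det g|_H|.$$
This tends to infinity because $P_e$ acts properly on $\Delta$.

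*Step 2: the patches.* In case (Hor), put $U_e=N_e$. In the lens cases, put $U_e=\pi^{-1}(B)$ for a compact $B\supset B_0$. By the second claim we can choose $B$ so large that $w_e(gx)\ge3w_e(x)$ whenever $x\in F$ and $gx$ lies over the frontier of $B$. This is (G) at those points, with the patch $(gU_e,w_e\circ g^{-1})$.

The rest of the frontier of $U_e$ lies in $\partial N_e$. It is compact, modulo $P_e$ in case (Hor), and is covered by translates $\gamma K$. Multiply $w_e$ by a constant so large that each of its points lies in some $\gamma K$ and satisfies $w_e\ge3\,\xi\circ\gamma^{-1}$.

By the first claim, there is now one constant $c$ with $w_e\le c\,\omega$ on each $F$ and $\xi\le c\,\omega$ on $K$. Choose a compact $U_0\subset\Omega$ containing $K$, with $\xi\ge3c\,\omega$ on its frontier. The translates of $K$ and of the sets $F$ cover $\Omega$, so (G) holds on this frontier too.

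The $\Gamma$-translates of $(U_0,\xi)$ and of the $(U_e,w_e)$ are the required locally finite family.

*Step 3: perturbing the patches.* Keep the same subsets of $\tilde{\mathcal O}$, and translate the means by $\rho_i$. The compact set $U_0$ with $\xi$ remains a patch, by $C^1$ convergence. In (a), each leaf develops injectively onto a segment ending at $v_i$. Indeed it cannot run through $\pm v_i$, where its neighbors would meet it.

- (Rad) By Corollary 3.4, we can replace $\eta$ by $\eta_i\to\eta$ with $\eta_i(v_i)=0$. The compact set $B$ embeds in the sphere of $V/v_i$, within $\{\eta_i>0\}$. So $U_e$ is a patch.
- (Tot) Replace $\alpha$ by $\alpha_i\to\alpha$ defining $H_e(\rho_i)$. The union of $U_e$ and its ideal boundary is compact. By (b) it embeds in $\{\xi>0,\ \alpha_i\ge0\}$, with $\alpha_i=0$ exactly on the ideal boundary. So $U_e$ is a patch.
- (Hor) According as $\rho_i|_{P_e}$ is of kind (Hor), (Rad) or (Tot), replace $\alpha$ by
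$$\alpha_i,\qquad\prod_{j\ge1}x_j^{(1+a_j)/(n+1)},\qquad(x_0x_1\cdots x_n)^{1/(n+1)}.$$
By Lemma 4.2, these means are invariant and converge to $\alpha$ on compact subsets of $\Omega$. In the first two cases $N_e$ is a patch, by Lemma 4.3.

In the third case, the invariant properly convex set in (c) misses $\{x_0=0\}$. It also misses each $\{x_j=0\}$, because $T_j$ is a multiple of $x\mapsto x_j(x)u_j$. So $N_e$ embeds in the positive orthant, and its ideal boundary lies in the open facet $x_0=0$. Thus $f\to0$ at the end. Since $P_e$ acts properly on the orthant, the image is closed there, and $N_e$ is again a patch.

*Step 4: perturbing the inequalities.* Modulo $\Gamma$, Step 2 established finitely many inequalities, each saying that a ratio of two means is at least $3$ on a certain set. These sets are compact, except for those over the frontier of $B$.

On the latter, the ratio is constant along the leaves in case (Rad). In case (Tot) the factor $\alpha_i$ cancels, and the ratio extends to the ideal boundary. So every ratio converges uniformly, and is at least $2$ for large $i$.

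By Lemma 4.1, $\mathrm{dev}_i$ is injective, and its image spans an open convex cone not containing $0$. Irreducibility is an open condition, so $\rho_i$ is irreducible and this cone is proper. The image is adapted, and $\rho_i$ is discrete and faithful. By Proposition 3.7 and Lemma 3.6, the ends are admissible of the assigned types. ∎

This proves Theorem 1.1(1).

**Proposition 4.5.** *There are properly convex structures $\mu_i\to\mu$ with admissible ends and holonomies $\rho_i$.*

*Proof.* Choose smooth functions $\theta_j\ge0$ on $\Omega$ with $\sum_{\gamma,j}\theta_j\circ\gamma^{-1}=1$, as follows. The function $\theta_0$ has compact support. There is one function $\theta_e$ for each orbit of p-ends. It is supported in $N_e$ over a compact subset of $\partial N_e$, and is constant along the leaves near the end.

Choose $A_{e,i}\to I$ in $\mathrm{GL}(V)$, carrying $H$ to $H_e(\rho_i)$ in case (Tot), and $v$ to $v_i$ otherwise. This is possible by Corollary 3.4 and Section 4.2. Put $A_{0,i}=I$, and define
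$$M_i(x)=\sum_{\gamma,j}\theta_j(\gamma^{-1}x)\,\rho_i(\gamma)A_{j,i}\,\gamma^{-1},\qquad \mathrm{dev}_i(x)=[M_i(x)\,x].$$
This map is $\rho_i$-equivariant. It converges smoothly to the inclusion on compact sets and up to the ideal boundaries.

Near each end, $M_i$ is constant along the leaves, and it carries $H$ to $H_e(\rho_i)$ or the ray of $v$ to that of $v_i$. So ideal boundaries go into the right hyperplanes, and radial leaves go to segments ending at $v_i$. The induced maps of leaf spaces are local diffeomorphisms, by cocompactness. Hence $\mathrm{dev}_i$ is a local diffeomorphism.

This gives (a) or (b), except at a cusp for which $\rho_i|_{P_e}$ is of kind (Tot). There, by Lemma 4.3, each leaf crosses $\{x_0=0\}$, at a depth that tends to infinity with $i$. Discard the part from the crossing onward. Reparametrize the rest along the leaves, by equivariant diffeomorphisms that are eventually the identity on each compact set. This gives (c). Now apply Proposition 4.4. ∎

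## 5. The closedness of the convex structures

We now assume the hypothesis of Theorem 1.1(2). Then (F5) applies to every torsion-free subgroup $\Gamma_0\subset\Gamma$ of finite index.

### 5.1. Normalizing a cone

**Lemma 5.1.** *For every proper cone $C\subset V$ there is a basis $e_0,\dots,e_n$, with sum $x$, having the following properties. The cone $C$ lies in the positive orthant, and $\bar C$ contains every $x\pm e_k$. Every $g$ preserving $C$ has matrix entries of modulus at most $(n+1)\|g\|$, where $\|g\|$ is the original Euclidean operator norm.*

*Proof.* Among the vectors of $\bar C$ of length at most $1$, choose $y_0,\dots,y_n$ maximizing $|\det|$. Put $x=\sum y_j\in C$. By Cramer's rule, every such vector $y$ has coefficients at most $1$ in this basis, so $y\le x$. Since $|x|\le n+1$, we get $gx\le(n+1)\|g\|\,x$.

Among the forms $\xi\in\overline{C^*}$ with $\xi(x)=1$, choose $\xi_0,\dots,\xi_n$ maximizing $|\det|$. Let $(e_k)$ be the dual basis. By Cramer's rule again, every such $\xi$ has $|\xi(e_k)|\le1$. Hence $x\pm e_k\in\bar C$, and
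$$|\xi_j(ge_k)|\le\xi_j(gx)\le(n+1)\|g\|.\qquad∎$$

### 5.2. Strong irreducibility and uniqueness

**Lemma 5.2.** *Every discrete faithful representation $\sigma:\Gamma_0\to\mathrm{SL}_\pm(V)$ that preserves a proper cone $C$ is irreducible.*

*Proof.* The group $Q=P_e\cap\Gamma_0$ is the fundamental group of a closed aspherical $(n-1)$-manifold, and has infinite index in $\Gamma_0$.

Suppose that $U\neq0$ is a maximal proper invariant subspace. It misses $C$, since otherwise the projectivization of $U\cap C$ would contradict (F3). So the image $C_1$ of $C$ in the irreducible quotient $V/U$ is a proper cone. Let $W$ be the span of $U\cap\bar C$, and let $C_2$ be the interior of $U\cap\bar C$ in $W$. Let $\tau$ be the representation on $V/U\oplus W$.

*The representation $\tau$ is discrete and faithful.* The eigenvector of $\sigma(\gamma)$ given by (F2) either lies in $W$ or survives in $V/U$. Hence
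$$|\mathrm{tr}\,\sigma(\gamma)|\le(n+1)\|\tau(\gamma)\|.$$
The semisimplification $\sigma'$ is a limit of conjugates of $\sigma$, so it is discrete and faithful by (F5). If $\tau(\gamma_k)$ is bounded, then $\mathrm{tr}\,\sigma'(\gamma_k\delta)$ is bounded for each $\delta\in\Gamma_0$. The trace form is nondegenerate on the semisimple algebra spanned by $\sigma'(\Gamma_0)$. So $\sigma'(\gamma_k)$ is bounded, and the $\gamma_k$ lie in a finite set. Since $\Gamma_0$ is torsion-free, the claim follows.

Let $m\in\{1,2\}$ be the number of nonzero summands of $V/U\oplus W$. Let $\mathbb Z^m$ act by scaling them by powers of $2$. The resulting representation of $\Gamma_0\times\mathbb Z^m$ is also discrete and faithful. Indeed, if $\tau(\gamma_k)z_k\to I$, then $\tau([\gamma_k,\delta])\to I$ for each generator $\delta$. So $\gamma_k$ is eventually central, hence trivial, and then so is $z_k$.

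Thus $\Gamma_0\times\mathbb Z^m$ acts properly on $C_1\times C_2$, which has dimension at most $n-1+m$. By (F3), $Q\times\mathbb Z^m$ has finite index, a contradiction. ∎

**Lemma 5.3.** *A discrete faithful $\rho\in\mathrm{Hom}_{ce}$ has at most one adapted domain in $\mathbb RP^n$. If it has one, then it is absolutely irreducible, hence stable.*

*Proof.* Let $C$ and $C'$ be the cones of adapted domains $\Omega$ and $\Omega'$. Choose $\Gamma_0$ on which the two lifts of $\rho$ agree. Form a convergent sum $A=\sum_{\gamma\in\Gamma_0}c_\gamma\rho(\gamma)$ with all $c_\gamma>0$. By Lemma 5.2, $A$ maps $\bar C-\{0\}$ into $C$, and likewise for $C'$.

By (F2), $A$ has a simple real eigenvalue. By Schur's lemma, the commutant of $\rho(\Gamma_0)$ is therefore $\mathbb R$. This proves the second assertion.

After changing the sign of $C'$ if necessary, the eigenvector lies in $C\cap C'$ and the eigenform lies in $C^*\cap C'^*$. So the two lifts agree on $\Gamma$, and $C+C'$ is a proper invariant cone. Its domain $\Omega''$ is adapted, since each form $\alpha$ has the same sign on $C$ and on $C'$.

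By Lemma 3.5 and Proposition 3.7, the orbifolds $\Omega/\Gamma$ and $\Omega''/\Gamma$ are compact outside the same end collars. The inclusion of the first in the second is thus proper as well as open, so it is onto. Hence $\Omega=\Omega''$, and likewise $\Omega'=\Omega''$. ∎

### 5.3. The proof of Theorem 1.1(2)

Let $\mathcal H\subset\mathrm{Hom}_{ce}$ be the set of holonomies of properly convex structures on $\mathcal O$ with admissible ends. By Lemma 5.3, all these structures belong to $\mathrm{CDef}_{ce}$. By Proposition 4.5, $\mathcal H$ is open.

To see that it is closed, let $\rho_i\in\mathcal H$ converge to $\rho\in\mathrm{Hom}_{ce}$, with domains $\Omega_i$ and cones $C_i$. We pass to subsequences freely, and assume that the lifts converge. By (F5), $\rho$ is discrete with finite kernel. The trace of a torsion element is eventually constant along the sequence, so $\rho$ is faithful.

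Conjugate $\rho_i$ into the basis of Lemma 5.1 for $C_i$. The conjugates converge to a representation $\sigma$ that preserves a proper cone and has the same traces as $\rho$. By (F5) and Lemma 5.2, $\sigma$ is irreducible. Traces determine semisimplifications, so $\rho$ is irreducible.

The original cones $\bar C_i$ converge to a $\rho$-invariant closed convex cone, different from $0$ and $V$. By irreducibility, it has nonempty interior and contains no line. The corresponding domain $\Omega$ is adapted, by Corollary 3.4. By Proposition 3.7, $\mathcal O'=\Omega/\rho(\Gamma)$ is strongly tame with admissible ends, and has the same end groups and types as $\mathcal O$.

Apply Proposition 4.5 to $\mathcal O'$. For large $i$, it gives a properly convex structure on $\mathcal O'$ with admissible ends and holonomy $\rho_i$. By Lemma 5.3, its developing image is $\Omega_i$. We obtain equivariant diffeomorphisms $\tilde{\mathcal O}\cong\Omega_i\cong\Omega$, so $\rho\in\mathcal H$.

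Thus $\mathcal H$ is open, closed and invariant under conjugation. Its image in $\mathrm{rep}_{ce}$ is therefore open and closed.

Two convex structures with the same holonomy have the same developing image, by Lemma 5.3, and the same vertices and hyperplanes, by Corollary 3.4. Their developing maps differ by a diffeomorphism commuting with $\Gamma$, so $\mathrm{hol}$ is injective.

The map $\mathrm{hol}$ is continuous, since the holonomy of the generators is read from the developing map on a compact set. The inverse, as a map from the metrizable space $\mathcal H$, is continuous by Proposition 4.5, and it descends to the quotient by conjugation. Both arguments apply equally to the compact-open topology. ∎

## References

- **[BDL]** S. Ballas, J. Danciger, G.-S. Lee, *Convex projective structures on nonhyperbolic three-manifolds*, Geom. Topol. 22 (2018).
- **[B]** Y. Benoist, *Convexes divisibles III*, Ann. Sci. École Norm. Sup. 38 (2005).
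- **[BP]** A. Berman, R. Plemmons, *Nonnegative Matrices in the Mathematical Sciences*, SIAM, 1994.
- **[C1]** S. Choi, *The convex real projective orbifolds with radial or totally geodesic ends: The closedness and openness of deformations*, arXiv:1011.1060.
- **[C2]** S. Choi, *The classification of radial and totally geodesic ends of properly convex real projective orbifolds*, arXiv:1304.1605.
- **[C3]** S. Choi, *Real projective orbifolds with ends and their deformation theory*, arXiv:2503.00438.
- **[CG]** S. Choi, W. Goldman, *Convex real projective structures on closed surfaces are closed*, Proc. Amer. Math. Soc. 118 (1993).
- **[CLT]** D. Cooper, D. Long, S. Tillmann, *Deforming convex projective manifolds*, Geom. Topol. 22 (2018).
- **[CT1]** D. Cooper, S. Tillmann, *The space of strictly convex real-projective structures on a closed manifold*, arXiv:2009.06582.
- **[CT2]** D. Cooper, S. Tillmann, *The space of properly-convex structures*, arXiv:2009.06568.
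- **[CT3]** D. Cooper, S. Tillmann, *On properly convex real-projective manifolds with generalized cusps*, arXiv:2009.06569.
- **[GM]** W. Goldman, J. Millson, *Local rigidity of discrete groups acting on complex hyperbolic space*, Invent. Math. 88 (1987).
- **[K]** J.-L. Koszul, *Déformations de connexions localement plates*, Ann. Inst. Fourier 18 (1968).
- **[V]** J. Vey, *Sur les automorphismes affines des ouverts convexes saillants*, Ann. Scuola Norm. Sup. Pisa 24 (1970).
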